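\documentclass[10pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\ob}{{\rm ob}}
\newcommand{\rd}{{\rm rd}}

\begin{document}

\title[The pigeonhole principle for functors]{The pigeonhole principle for functors through bad colorings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Solecki's theorem that the local pigeonhole principle (FP) for a functor implies the pigeonhole principle (P). The proof has two steps:
\begin{enumerate}
\item[---] choose a smallest set of fibers that detects all colorings obstructing (P), and
\item[---] apply (FP) once to see that this set is empty.
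\end{enumerate}
The same argument works under a strictly weaker hypothesis. We also derive the resulting bound on Ramsey degrees.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

An {\bf $r$-coloring} is a function into a set with $r$ elements. Let $a,b$ be objects of a category $C$. Their {\bf Ramsey degree}
\[
\rd(a,b)
\]
is the least $k$ with the following property: for every $r$, there is an object $c$ such that each $r$-coloring of $\hom(a,c)$ takes at most $k$ values on some set of the form $g\cdot\hom(a,b)$, where $g\in\hom(b,c)$. In the absence of such a $k$, the degree is $\infty$. Many theorems of finite Ramsey theory say that $\rd(a,b)\leq 1$ in a particular category.

The use of categories in proving such theorems goes back at least to Graham, Leeb, and Rothschild \cite{GLR}. In \cite{Sol}, Solecki organized the subject around two properties of a functor. Condition (P) asks that all fibers of the functor be made monochromatic at once, and it bounds Ramsey degrees. Condition (FP) asks this of a single fiber, while prescribing where some other fibers are sent, and it tends to be easy to verify. The central theorem of that approach states that {\em {\rm (FP)} implies {\rm (P)} whenever the number of fibers is finite}. It has a predecessor in \cite{Sol13}, and it was used by Junge \cite{Jun} in computing self-dual Ramsey degrees for trees.

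The only earlier proof of this theorem known to us is the one in \cite{Sol}. It makes three passes through the fibers. A forward recursion builds a sequence of objects, a sequence of morphisms in the target category, and an enumeration of the fibers, subject to compatibility conditions. Once a coloring is given, a backward recursion builds a fourth sequence, of morphisms in the source category. A final iteration compares the partial products of the two sequences of morphisms.

We prove the theorem, under the same hypotheses, by one extremal choice; see Theorem~\ref{T:main}. Rather than improve a given coloring in stages, we consider all colorings that cannot be improved, and we ask how few fibers suffice to expose each of them. An object at which this number is least turns out to be the object required by (P). None of the four sequences appears, so there are no compatibility conditions to maintain and no products to compare. Beyond the definitions, the proof uses only Lemma~\ref{L:bad}, which is associativity of composition.

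Two ingredients come from earlier work. The operation of discarding one fiber and moving the others by the morphism supplied by (FP) is the step of Solecki's forward recursion; in particular, we claim no better numerical bounds. The observation that bad colorings are preserved by pulling back is familiar from compactness arguments, and it is used in a categorical setting by Hadek \cite[Section~3.2]{Had}. Our contribution is the quantity being minimized, which lets these two facts prove the theorem by themselves, with no compactness.

The proof also shows that (FP) can be relaxed to a condition that is necessary as well as sufficient; see Section~\ref{Su:weak}. To make the path from (FP) to Ramsey degrees self-contained, we include the composition theorem of \cite{Sol} in Section~\ref{S:comp}. That section is not needed for Theorem~\ref{T:main}.

Throughout, $r$ is a positive integer, ${\mathbb N}=\{0,1,\dots\}$, and $[n]=\{1,\dots,n\}$. Composition of morphisms is denoted by a dot, and the value of a functor $\delta$ at $x$ by $\delta x$. Comparisons with \cite{Sol} refer to its arXiv text of May 2022.

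\section{Condition (P) and bad colorings}

\subsection{Statement of condition (P)}

Let $\delta\colon C\to D$ be a functor, and let $a,c\in\ob(C)$. The {\bf fiber} over $e\in\delta\big(\hom(a,c)\big)$ is
\[
\hom(a,c)_e=\{f\in\hom(a,c)\mid \delta f=e\}.
\]
A coloring $\chi$ of $\hom(a,c)$ {\bf splits} $e$ if it is not constant on this fiber. If $\chi$ splits no $e$, we say that it {\bf factors through} $\delta$. The {\bf pullback} of $\chi$ along $g\in\hom(b,c)$ is the coloring $\chi^g$ of $\hom(a,b)$ given by
\[
\chi^g(f)=\chi(g\cdot f).
\]

\begin{definition}[\cite{Sol}]
The functor $\delta$ {\bf fulfills {\rm (P)} at} $a,b$ if, for every $r$, some $c\in\ob(C)$ has the following property: each $r$-coloring $\chi$ of $\hom(a,c)$ has a pullback $\chi^g$, with $g\in\hom(b,c)$, that factors through $\delta$.
\end{definition}

We call such a $c$ a {\bf witness} for $\delta$ at $a,b$ with $r$ colors. The phrase {\bf {\rm (P)} at} $a$ means (P) at $a,b$ for every $b$. Since a coloring that factors through $\delta$ uses one color per fiber, (P) at $a,b$ gives
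\begin{equation}\label{E:deg}
\rd(a,b)\leq\big|\delta\big(\hom(a,b)\big)\big|.
\end{equation}

\subsection{Bad colorings}\label{Su:bad}

Fix $\delta$, $a$, $b$, and $r$. For any object $c$, call an $r$-coloring $\chi$ of $\hom(a,c)$ {\bf bad} if no $\chi^h$ with $h\in\hom(b,c)$ factors through $\delta$. Thus, $c$ is a witness exactly when $\hom(a,c)$ has no bad coloring.

\begin{lemma}\label{L:bad}
If $\chi$ is a bad coloring of $\hom(a,d)$ and $g\in\hom(c,d)$, then $\chi^g$ is bad.
\end{lemma}

\begin{proof}
For $h\in\hom(b,c)$, we have $(\chi^g)^h=\chi^{g\cdot h}$ and $g\cdot h\in\hom(b,d)$.
\end{proof}

\section{Composing functors with condition (P)}\label{S:comp}

Following \cite{Sol}, we call $\gamma\colon C\to D$ {\bf frank} if, given $b\in\ob(C)$ and $d\in\ob(D)$, one can find $c\in\ob(C)$ such that $\gamma c=d$ and $\gamma$ maps $\hom(b,c)$ onto $\hom(\gamma b,d)$. The proof below is Solecki's argument, condensed by the use of pullbacks.

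\begin{theorem}[Solecki \cite{Sol}]\label{T:comp}
Suppose that a frank functor $\gamma\colon C\to D$ fulfills {\rm (P)} at $a$, and that $\delta\colon D\to E$ fulfills {\rm (P)} at $\gamma a,\gamma b$. Then $\delta\circ\gamma$ fulfills {\rm (P)} at $a,b$.
\end{theorem}

\begin{proof}
Fix $r$. Take a witness $d$ for $\delta$ at $\gamma a,\gamma b$, then $c$ given by frankness for $b$ and $d$, and then a witness $c'$ for $\gamma$ at $a,c$.

Let $\chi$ be an $r$-coloring of $\hom(a,c')$. By the choice of $c'$, there are $h\in\hom(c,c')$ and an $r$-coloring $\xi$ of $\hom(\gamma a,d)$ with $\chi^h=\xi\circ\gamma$. By the choice of $d$ and $c$, there is $g\in\hom(b,c)$ such that $\xi^{\gamma g}$ factors through $\delta$. Then $\chi^{h\cdot g}=\xi^{\gamma g}\circ\gamma$ factors through $\delta\circ\gamma$.
\end{proof}

\section{Deriving condition (P)}

\subsection{Statement of condition (FP)}

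\begin{definition}[\cite{Sol}]
A functor $\delta\colon C\to D$ {\bf fulfills {\rm (FP)} at} $a$ if, for every $r$, every $c\in\ob(C)$, and every finite non-empty $s\subseteq\delta\big(\hom(a,c)\big)$, there are
\[
d\in\ob(C),\quad f'\in s,\quad g'\in\delta\big(\hom(c,d)\big)
\]
such that each $r$-coloring $\chi$ of $\hom(a,d)$ admits $g\in\hom(c,d)$ for which
\begin{enumerate}
\item[(a)] $\chi^g$ does not split $f'$;
\item[(b)] $(\delta g)\cdot e=g'\cdot e$ for all $e\in s$.
\end{enumerate}
\end{definition}

\subsection{From (FP) to (P)}

\begin{theorem}[Solecki \cite{Sol}]\label{T:main}
Suppose that a functor $\delta\colon C\to D$ fulfills {\rm (FP)} at $a$, and that $b$ is an object for which $\delta\big(\hom(a,b)\big)$ is finite. Then $\delta$ fulfills {\rm (P)} at $a,b$.
\end{theorem}

\begin{proof}
Fix $r$. Consider the pairs $(c,s)$, where $c\in\ob(C)$ and $s\subseteq\delta\big(\hom(a,c)\big)$ is finite, such that
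\begin{equation}\label{E:det}
\text{each bad coloring of $\hom(a,c)$ splits some element of $s$.}
\end{equation}
One such pair is $\big(b,\delta(\hom(a,b))\big)$, as is seen by taking $h={\rm id}_b$ in the definition of a bad coloring. Choose a pair $(c,s)$ with $|s|$ least. If $s=\emptyset$, then $\hom(a,c)$ has no bad coloring, so $c$ is a witness and we are done.

Suppose that $s\neq\emptyset$. Apply (FP) to $r,c,s$ to get $d,f',g'$, and put
\[
t=g'\cdot\big(s\setminus\{f'\}\big)\subseteq\delta\big(\hom(a,d)\big).
\]
Let $\chi$ be any bad coloring of $\hom(a,d)$, and take $g$ satisfying (a) and (b). By Lemma~\ref{L:bad}, $\chi^g$ is bad, so it splits some $e\in s$. That is, $\chi$ is not constant on $g\cdot\hom(a,c)_e$. This set lies in the fiber over $(\delta g)\cdot e$, so $\chi$ splits $(\delta g)\cdot e$. Now $e\neq f'$ by (a), and hence $(\delta g)\cdot e=g'\cdot e\in t$ by (b). Thus, $(d,t)$ satisfies \eqref{E:det}. As $|t|<|s|$, this contradicts the choice of $(c,s)$.
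\end{proof}

We turn to the bound on Ramsey degrees. For a family $\Delta$ of endofunctors of $C$, let $\langle\Delta\rangle$ consist of all compositions of one or more members of $\Delta$.

\begin{corollary}\label{C:deg}
Let $a\in\ob(C)$ be such that $\hom(a,b)$ is finite for all $b$. Let $\Delta$ be a family of frank endofunctors of $C$, each fulfilling {\rm (FP)} at every object in
\[
A=\{a\}\cup\{\sigma a\mid\sigma\in\langle\Delta\rangle\}.
\]
Then $\rd(a,b)\leq\big|\sigma\big(\hom(a,b)\big)\big|$ for all $b\in\ob(C)$ and $\sigma\in\langle\Delta\rangle$.
\end{corollary}

\begin{proof}
For $\delta\in\Delta$, frankness makes each $\hom(\delta x,d)$ an image of some $\hom(x,c)$. Hence $\hom(x,c)$ is finite for all $x\in A$ and all $c$. By Theorem~\ref{T:main}, members of $\Delta$ fulfill (P) at every $x\in A$. They also map $A$ into $A$, so Theorem~\ref{T:comp} and induction on the length of a composition show that members of $\langle\Delta\rangle$ fulfill (P) at every $x\in A$. Now use \eqref{E:deg}.
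\end{proof}

\begin{remark}
The corresponding corollary in \cite{Sol} is applied to functors with (FP) at all objects, but it is stated with (FP) at $a$ alone. That assumption is too weak. Let $C$ be the disjoint union of groups $G_n$, $n\in{\mathbb N}$, where $G_n$ is viewed as a category with the single object $n$, the group $G_0$ is trivial, and $|G_n|=2$ for $n\geq1$. Let $\delta$ map each $G_n$ onto $G_{\max(n-1,0)}$. This functor is frank, and it fulfills (FP) at $2$ since it is injective on $G_2$. However, $\rd(2,2)=2$, while $(\delta\circ\delta)(G_2)$ has one element.
\end{remark}

\subsection{A weaker hypothesis}\label{Su:weak}

The proof of Theorem~\ref{T:main} uses $f'$ and $g'$ only through the set $t$. So neither the fiber to be made monochromatic nor the destination of each remaining fiber has to be fixed before the coloring is known.

\begin{proposition}\label{P:weak}
Assume that $\delta\big(\hom(a,b)\big)$ is finite for all $b$. Then $\delta$ fulfills {\rm (P)} at $a$ if and only if the following holds.

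For all $r$, $c$, and non-empty $s\subseteq\delta\big(\hom(a,c)\big)$, there are $d$ and $t\subseteq\delta\big(\hom(a,d)\big)$ with $|t|<|s|$ such that each $r$-coloring $\chi$ of $\hom(a,d)$ admits $g\in\hom(c,d)$ with
\[
(\delta g)\cdot e\in t\ \text{ for every $e\in s$ split by $\chi^g$.}
\]
\end{proposition}

\begin{proof}
If (P) holds at $a$, let $d$ be a witness at $a,c$ and let $t=\emptyset$. Conversely, fix $b$ and $r$, and choose $(c,s)$ as in the proof of Theorem~\ref{T:main}. If $s\neq\emptyset$, take $d$ and $t$ from the condition. For a bad coloring $\chi$ of $\hom(a,d)$ and the corresponding $g$, the bad coloring $\chi^g$ splits some $e\in s$, so $\chi$ splits $(\delta g)\cdot e\in t$. This again contradicts the minimality of $|s|$.
\end{proof}

\subsection{Example---a functor with (P) but without (FP)}

We check that the condition in Proposition~\ref{P:weak} is strictly weaker than (FP). Let the objects of $C$ be the natural numbers and one more object $a$. The morphisms are as follows:
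\begin{enumerate}
\item[---] $\hom(m,n)$ consists of the increasing injections $[m]\to[n]$;
\item[---] $\hom(a,n)$ consists of the triples $(i,j,k)$ with $1\leq i<j<k\leq n$;
\item[---] the only morphism into $a$ is the identity.
\end{enumerate}
Injections compose as functions and act on triples coordinatewise. Define $D$ in the same way, with increasing pairs in place of triples. Let $\delta\colon C\to D$ send $(i,j,k)$ to $(i,k)$ and fix all objects and all other morphisms.

By Ramsey's theorem for triples, $\delta$ fulfills (P) at $a$. Now test (FP) with $r=2$, $c=6$, and
\[
s=\{(1,4),\,(2,5),\,(3,6)\}.
\]
These pairs cover $[6]$, so, whatever $d,f',g'$ are chosen, (b) forces $g=g'$. The fiber over $f'$ consists of two triples, and their images under $g'$ are distinct. A coloring that gives these images different colors violates (a).

\end{document}
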